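\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\T{\mathcal{T}}
\newcommand\oo{\mathcal{O}}
\newcommand\bw{{\textstyle\bigwedge}}
\newcommand\spn[1]{\langle #1\rangle}

\begin{document}
\title{Complete families of incident planes have degree at most twenty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete family of incident planes in $\PP^5$, finite or not,
has degree at most $20$. An infinite complete family has at most $12$ isolated
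planes and degree at most $15$. Both bounds are sharp, and degree $15$ occurs only
for fifteen pencils arranged as the Petersen graph. Next, we determine the maximal
cardinality of a finite complete family over every field of characteristic zero.
Over $\QQ$ it is $32$.
\end{abstract}
\maketitle

\section{Introduction}
A set of planes in the complex projective space $\PP^5$ is a \emph{family of
incident planes} if any two of its members meet, and the family is \emph{complete}
if it is maximal with this property. A complete family $\F$ is a closed subset of
the Grassmannian $G(3,6)\subset\PP^{19}$, in general reducible and not
equidimensional. By its \emph{degree} we mean the sum of the Pl\"ucker degrees of
its irreducible components. For a finite family this is the cardinality.

Morin \cite{Mo} found the six irreducible complete families and left the finite
ones as a problem. After the examples of Dolgachev and Markushevich \cite{DM},
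O'Grady \cite{O1} proved that a finite complete family has at most $20$ members.
Donten-Bury, van Geemen, G.~Kapustka, M.~Kapustka and Wi\'sniewski
\cite[Thm.~1.2]{DGKKW} constructed one with exactly $20$ members, so that $20$ is
the maximal cardinality. G.~Kapustka and Verra \cite{KV} showed that this example
is unique.

All these bounds assume that the family is finite. On the infinite side, O'Grady
\cite{O2} described the irreducible components of the space of Lagrangians
containing infinitely many decomposable vectors, and the curve of planes belonging
to the general point of each. This does not bound the number of components of a
special family. Our first aim is to remove the finiteness assumption.

A second extremal example appears. Let $e_1,\dots,e_6$ be a basis of $\C^6$ and
consider the ten coordinate planes
\begin{equation}\label{ten}
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346.
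\end{equation}
Each coordinate line lies on two of them, and these two generate a pencil of
planes. We call the union of the fifteen pencils the \emph{Petersen family}, since
the ten planes and the fifteen pencils are the vertices and edges of the Petersen
graph.

\begin{thm}\label{main}
Every complete family $\F$ of incident planes in $\PP^5$ has degree at most $20$.
In particular it has at most $20$ irreducible components. If $\F$ is infinite,
then
\begin{enumerate}
\item $\deg\F\le15$, with equality if and only if $\F$ is projectively equivalent
to the Petersen family;
\item $\F$ has at most $12$ isolated planes, and this bound is attained.
\end{enumerate}
\end{thm}

So the twenty planes of \cite{DGKKW} are extremal among all complete families, and
thirteen isolated planes already force a complete family to be finite. For finite
$\F$ the theorem is O'Grady's bound, which we use and do not reprove.

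Our second aim is to find what replaces the number $20$ over other fields. A family
of planes defined over $k$ is \emph{complete over $k$} if it is maximal among the
families of incident planes defined over $k$. Such a family can be finite although
its completions over $\overline k$ are infinite, so the known bound does not apply
to it. Let $t(k)$ be the supremum of $|C(k)|$ over the elliptic curves $C$ over $k$
for which $C(k)$ is finite, and put $t(k)=0$ if there are none.

\begin{thm}\label{fields}
Let $k$ be a field of characteristic zero. The supremum of the cardinalities of the
finite families of incident planes in $\PP^5_k$ which are complete over $k$ equals
\[\max\{20,\ 2t(k)\}.\]
It is $20$ for $\mathbb R$ and for $\QQ_p$, it is finite for every number field,
and it is $32$ for $\QQ$.
\end{thm}

The plan is the following. In Section \ref{tools} we study linear sections of
Morin's families and the projections from them. The two extremal examples are in
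Section \ref{examples}. Section \ref{nolines} treats the families which contain no
pencil. In Section \ref{lines} we treat those which contain one, by letting a point
move along its axis and a hyperplane turn around its span. Both theorems are
deduced in Section \ref{proofs}.

\medskip
\noindent{\bf Notation.}\par\smallskip
\begin{tabular}{ll}
$V$, $G$ & $V=\C^6$ and $G=G(3,V)\subset\PP(\bw^3V)$\\
$A$, $\Theta=\Theta_A$ & a Lagrangian in $\bw^3V$, and the set $\PP(A)\cap G$\\
$v$, $U$, $E$ & a point, a plane and a hyperplane of $\PP(V)$\\
$F_v$, $F_U$, $F^E$ & the Lagrangians $v\wedge\bw^2V$, $\bw^2U\wedge V$, $\bw^3E$\\
$K_v$, $K_U$, $K^E$ & their intersections with $A$\\
$\Theta_v$, $\Theta_U$, $\Theta^E$ & $\PP(K_v)\cap G$, $\PP(K_U)\cap G$,
$\PP(K^E)\cap G$\\
$\spn{\ }$ & linear span
\end{tabular}

\section{Morin's families and their linear sections}\label{tools}
Two planes meet exactly when their Pl\"ucker vectors are orthogonal for the wedge
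product. Hence every complete family is of the form $\Theta_A$, and $\Theta_A$ is
complete if it spans $\PP(A)$ \cite[Claim 3.2]{O1}. Two planes of $\Theta$ which
share a line span a line of $\Theta$, that is, a pencil. We often replace $V$ by
its dual, which exchanges $F_v$ and $F^E$. B\'ezout's theorem will be used in the
form
\[\deg(Z\cap\Lambda)\le\deg Z\]
for a closed set $Z$ and a linear space $\Lambda$ \cite[Ex.~12.3.1]{Fu}.

\subsection{The six families}
By Morin's theorem (\cite{Mo}, see \cite[\S1]{O1}), an irreducible family of
incident planes is contained in one of the following varieties $X\subset G$, of
degree $d$.
\begin{itemize}
\item The planes through $v$, or dually the planes in $E$. Here $X=G(2,5)$ and
$d=5$.
\item The planes meeting $U$ at least in a line. Here $X$ is the cone with vertex
$U$ over the Segre variety $\PP^2\times\PP^2$, and $d=6$.
\item The planes $y\wedge Y$, where $V=\bw^2Y$ and $\dim Y=4$. Here $X$ is the
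Veronese variety $v_2(\PP^3)$, and $d=8$.
\item The planes $y\cdot Y$, where $V=S^2Y$ and $\dim Y=3$, or the dual family.
Here $X=v_3(\PP^2)$ and $d=9$.
\end{itemize}
In each case $\spn X$ is a Lagrangian $\PP^9$ and $X=\spn X\cap G$. Moreover $X$
is a del Pezzo variety: it is arithmetically Gorenstein of codimension $d-2$, with
curve sections of arithmetic genus one. Every component of $\Theta$ is a component
of a linear section of some $X$. The next lemma is in the spirit of \cite{EGHP}.

\begin{lemm}\label{dp}
Let $\Lambda\subset\spn X$ be a linear space of dimension $j$.
\begin{enumerate}
\item If $\Lambda\cap X$ is finite, its subschemes of length $<d$ are linearly
independent. Its length is $d$ if $j=d-2$ and less than $d$ if $j<d-2$.
\item Let $P\subset X$ be a set of at most $d-1$ independent points, minimal with
the property that $\spn P\cap X$ is infinite. Then $\spn P\cap X$ contains exactly
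one irreducible curve, a rational normal curve through all points of $P$.
\item If $\Lambda\cap X$ is non-empty of dimension $n$ larger than the expected
dimension $j-d+2$, then $\deg(\Lambda\cap X)\le j-n+1$.
\item A one-dimensional component of $\Lambda\cap X$ of degree $<d$ is a rational
normal curve.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) General hyperplanes through $\Lambda$ cut out a $\PP^{d-2}\supset\Lambda$ whose
intersection with $X$ is finite. This scheme has length $d$, spans $\PP^{d-2}$ and
is arithmetically Gorenstein. By the Cayley--Bacharach property \cite{Kr}, its
subschemes of length $d-1$ span $\PP^{d-2}$ too.

(2) By (1), each hyperplane $\spn{P\setminus p}$ cuts $X$ in the reduced scheme
$P\setminus p$. So $\spn P\cap X$ has dimension one and its tangent spaces at $P$
have dimension at most one. If an irreducible curve in it contains $s$ points of
$P$, its degree is $s-1$ when computed with a point $p$ on the curve, and would be
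$s$ for a point $p$ off the curve. Hence it contains $P$ and has degree $|P|-1$.

(3) Cut each component of $\Lambda\cap X$ with a general linear space of
complementary dimension, and let $P$ be the union of these finite sets. Then
$|P|=\deg(\Lambda\cap X)$, and each point of $P$ lies on only one component. No
subset of $P$ is as in (2), because the curve would lie in one component and in the
linear space chosen for it. So any $d-1$ or fewer independent points of $P$ span a
space meeting $X$ in a finite set. Such a space has dimension at most $j-n<d-2$.
Thus $\spn P$ itself is such a space, and $P$ is independent by (1).

(4) In the same way, the points of $P$ on that component are independent.
\end{proof}

\subsection{Projections}
We describe $A$ by a quadratic form, as in \cite{O2,DK,KV}. Let $\bw^3V=F'\oplus F$
be a Lagrangian splitting and $K=A\cap F$. Then $A$ projects onto
$K^\perp\subset F'$, and there is a quadratic form $q$ on $K^\perp$ such that
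\begin{equation}\label{graph}
A=\{x+y:\ x\in K^\perp,\ y\in F=F'^\vee,\ y|_{K^\perp}=d_xq\}.
\end{equation}
Conversely, every pair $(K,q)$ defines a Lagrangian.

First write $V=\spn v\oplus V_5$ and take $F=F_v\cong\bw^2V_5$ and $F'=\bw^3V_5$.
Then $\Theta_v$ is a set of lines in $\PP(V_5)$, and
$M=\PP(K_v^\perp)\cap G(3,V_5)$ is a set of planes in $\PP(V_5)$. Let
$M^\circ\subset M$ be the locus where this intersection is transversal.

\begin{lemm}\label{point}
Projection from $v$ maps $\Theta\setminus\Theta_v$ to $M$. Over $M^\circ$ it is an
isomorphism onto the set where $q|_{M^\circ}$ vanishes to order at least two. Its
non-empty fibres over $M\setminus M^\circ$ are affine spaces of positive dimension.
The intersection $M$ is not transversal at a plane exactly when this plane contains
a line of $\Theta_v$. In that case $\PP(K_v)\cap G(2,V_5)$ is not transversal at
the line.
\end{lemm}
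\begin{proof}
The planes over $x=\bw^3W$ are the $x+v\wedge\beta$ with $\beta\in\bw^2W$. The
space $\bw^2W$ is the annihilator of the affine tangent space to $G(3,V_5)$ at $x$.
By \eqref{graph}, the fibre over $x$ is non-empty if and only if $d_xq$ vanishes on
the affine tangent space to $M$. It is then an affine space over $K_v\cap\bw^2W$,
which is zero exactly when $x\in M^\circ$. Likewise, the annihilator of the tangent
space to $G(2,V_5)$ at $\beta$ is $\beta\wedge V_5$.
\end{proof}

Next take $F=F_U$ and choose a complement of $U$. Then $F'$ consists of the pairs
$(s,m)$ of a scalar and a $3\times3$ matrix. Let $B$ be the space of those $m$ for
which $(0,m)\in K_U^\perp$. It is the annihilator of the image of $K_U$ in
$F_U/\bw^3U$.

\begin{lemm}\label{plane}
Assume $U\notin\Theta$. The planes of $\Theta$ disjoint from $U$ correspond to the
singular points with $s\neq0$ of the cubic $\det m=sq$ in $\PP(K_U^\perp)$, and
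their Pl\"ucker coordinates are quadratic in $(s,m)$. A plane of $\Theta$ meeting
$U$ in exactly one point projects to a point of rank one in $\PP(B)$. The planes
over such a point lie in a linear section of a quadric $G(2,4)\subset G$.
\end{lemm}
\begin{proof}
The planes disjoint from $U$ have Pl\"ucker vectors $(s,m,\adj m/s,\det m/s^2)$.
These vectors form the graph of the differential of $\det m/s$. By \eqref{graph} we
look for the critical points of $\det m/s-q$ on $K_U^\perp$. This function is
homogeneous of degree two, so it vanishes at them, and the first claim follows. A
plane $W$ meeting $U$ in one point has $s=0$, and its matrix $m$ is the tensor
product of the point $W\cap U$ and the hyperplane $W+U$.
\end{proof}

\subsection{A moving Lagrangian}
Let $A_0$ be a Lagrangian in a symplectic space $(H,\omega)$, and let
$\T\subset H\otimes\oo_{\PP^1}$ be a Lagrangian subbundle of degree $-n$. Let
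$\K\subset\T$ be the kernel of the map of sheaves $\T\to(H/A_0)\otimes\oo$. It is a
subbundle, of degree $-\kappa$ say. The \emph{derivative} of $\T$ at $t$ is the
quadratic form $x(t)\mapsto\omega(x(t),x'(t))$ on $\T_t$, where $x$ is a local
section.

\begin{lemm}\label{moving}
The space $\K_t$ lies in the kernel of the restriction of the derivative to
$A_0\cap\T_t$. There are integers $\mu_t\ge\dim(A_0\cap\T_t)/\K_t$ with
$\sum\mu_t=n-2\kappa$. Equality holds at $t$ if and only if the derivative is
non-degenerate on $(A_0\cap\T_t)/\K_t$. In particular $\mu_t\ge2$ if this space
contains a non-zero isotropic vector.
\end{lemm}
\begin{proof}
Locally $\T$ is the graph of a symmetric map $\sigma(t)\colon A_0\to A_0^\vee$, and
the derivative is $\pm\sigma'(t)$. In a frame which begins with a frame of $\K$ we
have $\sigma=0\oplus\sigma_0$. Let $\mu_t$ be the order of $\det\sigma_0$ at $t$.
The local claims follow by expanding this determinant. Globally, $\sigma_0$ maps
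$\T/\K$, of degree $\kappa-n$, to the annihilator of $\K$ in $A_0^\vee\otimes\oo$,
of degree $-\kappa$.
\end{proof}

\section{Two extremal families}\label{examples}
No two of the triples \eqref{ten} are complementary, so they span a Lagrangian $A$.
It occurs in O'Grady's study of semistable Lagrangians \cite{O3}.

\begin{prop}\label{petersen}
The Petersen family is complete and has degree $15$.
\end{prop}
\begin{proof}
It spans $\PP(A)$, so it suffices to see that it is all of $\Theta_A$. A plane of
$\Theta_A$ with $p_{123}\ne0$ is spanned by $e_1+ae_6$, $e_2+be_5$, $e_3+ce_4$. The
equations $p_{145}=p_{246}=p_{356}=0$ say that at most one of $a,b,c$ is non-zero.
The other nine charts are alike, because the symmetries of \eqref{ten} permute the
triples transitively.
\end{proof}

The second example is a non-reduced version of the Morin--Del Pezzo configurations
of \cite{KV}.

\begin{prop}\label{twelve}
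There is a complete family which consists of a pencil and twelve isolated planes.
\end{prop}
\begin{proof}
Let $K_v\subset F_v$ be general of dimension four. Then $\Theta_v$ consists of five
points spanning $\PP(K_v)$, and $M=M^\circ\subset\PP^5$ is the blow-up of $\PP^2$
in four points $p_i$, with exceptional lines $\ell_i$. Consider the plane sextic
formed by the lines $p_1p_2$, $p_1p_3$, $p_1p_4$, $p_2p_4$, $p_3p_4$ and a general
line through $p_4$. Its strict transform plus $\ell_1+2\ell_4$ is bianticanonical,
so it is cut out by a quadric $q$. Let $A$ correspond to $(K_v,q)$.

This divisor is singular along $\ell_4$ and at seven other points. Three of them
are on $\ell_1$, two more are on $p_1p_2$ and two more on $p_1p_3$. By Lemma
\ref{point}, $\Theta$ consists of a line and $5+7$ isolated points. A hyperplane
through the singular locus would give a plane cubic containing $p_1p_2$ and
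$p_1p_3$ and singular at $p_4$. There is no such cubic, so $\Theta$ spans $\PP(A)$.
\end{proof}

\section{Families without pencils}\label{nolines}

\begin{prop}\label{propNo}
If $\Theta$ is infinite and contains no line, then $\deg\Theta\le14$ and $\Theta$
has at most $10$ isolated points.
\end{prop}

We go through seven cases. In each of them we assume that the earlier ones and
their duals do not occur. We may assume that $\Theta$ is not one of Morin's
families, so it contains none of them. We shall use that lines exist on every
surface of degree at most three, on every section of $G(2,5)$ by a $\PP^5$, and on
every section of $\PP^2\times\PP^2$ by a $\PP^6$. For the last two, specialize a
smooth del Pezzo surface. Note also that $U\notin\Theta$ whenever $\Theta_U$ is
infinite.

\subsection{A space curve}\label{quadric}
Suppose that $V=\bw^2Y$ and that $\Theta$ contains the planes $y\wedge Y$ for $y$
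on an irreducible curve spanning $\PP(Y)$. We apply \eqref{graph} to
$\bw^3V=S^2Y^\vee\oplus S^2Y$, with $\PP(F)=\PP(S^2Y)=\spn X$. Then $\PP(K^\perp)$
is a system of quadrics through the curve, of dimension at most two, and
$\Theta\cap X$ is the image under $v_2$ of its base locus.

The component $f\in S^2Y^\vee$ of a plane $W\notin X$ is the equation of the union
of the lines in $\PP(W)\cap G(2,Y)$. If $W\in\Theta$, this quadric is irreducible.
So the conic $\PP(W)\cap G(2,Y)$ is smooth, and it is a ruling of the smooth
quadric $f$. By equivariance the other component of $W$ is a constant multiple of
$\sqrt{\det f}\,f^{-1}$, that is, of the differential of $\sqrt{\det f}$. After
rescaling $q$, we find as in Lemma \ref{plane} that $\Theta\setminus X$ corresponds
to the singular points of $\det f=q^2$ with $q\ne0$. The Pl\"ucker coordinates
$(qf,\adj f)$ are cubic in $f$.

If $\dim\PP(K^\perp)\le1$, we get at most two points or a curve of degree at most
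three, so $\deg\Theta\le8+3$. Otherwise the base locus is a twisted cubic, and
$\det f=q_0^2$ for a quadratic form $q_0$. We then get the singular loci of the two
conics $q_0\pm q$. If neither is the whole plane, $\deg\Theta\le6+3+3$. If one is,
the other contributes nothing, and $\deg\Theta\le6+8$, since a surface of degree
nine would be one of Morin's families. There are at most two isolated points.

\subsection{A plane conic or cubic}
Suppose that $V=S^2Y$ and that $\Theta$ contains the planes $y\cdot Y$ for $y$ on
an irreducible curve $\Gamma$ of degree two or three.

A conic falls under \ref{quadric}. Indeed, both $S^2(S^2\C^2)$ and
$\bw^2(S^3\C^2)$ are isomorphic to $S^4\C^2\oplus\C$ as $SL_2$-modules. In both,
our curve of planes is the orbit of $\spn{x^4,x^3y,x^2y^2+c}$ for some $c\ne0$, and
$c$ can be rescaled.

For a cubic we have $\Theta\cap X=v_3(\Gamma)$. Let $W\in\Theta\setminus X$. Then
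$\Gamma$ is defined by the determinant of the multiplication $y\colon Y\to V/W$.
As $\Theta$ has no lines, the kernel at $y\in\Gamma$ is a single point $\iota(y)$,
and $\iota$ is an involution of $\Gamma$. The derivative of the determinant in the
direction $z$ is a multiple of the class of $z\cdot\iota(y)$ modulo $W+y\cdot Y$.
So the fixed points of $\iota$ are singular points of $\Gamma$. This leaves at most
three involutions if $\Gamma$ is smooth, and at most one otherwise. The products
$y\cdot\iota(y)$ span $W$, since a pencil of reducible quadratic forms has a common
factor or involves only two variables. Thus $\Theta$ consists of a curve of degree
nine and at most three points.

\subsection{The case $\dim K_U\ge6$}\label{sextic}
Here $\dim K_U=6$, and $\Theta_U$ is a section of $\PP^2\times\PP^2$ by a $\PP^5$.
It has degree at most six and no isolated points. We apply Lemma \ref{plane}.

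An element of rank one in $B$ cuts $\PP^2\times\PP^2$ in two threefolds
$\ell\times\PP^2$ and $\PP^2\times\ell'$. Each of them meets our $\PP^5$ in a
section by at least a $\PP^3$. Having no lines, this section is a twisted cubic,
which projects onto the line in one factor and onto a smooth conic in the other. So
$\Theta_U$ is the union of these two cubics, and it determines $\ell$ and $\ell'$.
Hence $\PP(B)$ has at most one point of rank one, and the planes over it contribute
at most $2$ to the degree.

The singular locus of a cubic surface consists of at most four points, or of a
conic and at most one point, or of at most three lines, or of a plane. It therefore
contributes at most $6$. If the cubic form vanishes identically, we get one
threefold, again of degree at most $6$, as it is not $v_2(\PP^3)$. So
$\deg\Theta\le6+2+6$, with at most six isolated points.

\subsection{An irreducible quintic}
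Suppose that $\Theta_v$ has a component of degree five. Then $\dim K_v=5$ and
$\Theta_v$ is an integral curve of arithmetic genus one. It has at most one
singular point, of embedding dimension two. By Lemma \ref{point} and its proof, $M$
is transversal outside at most one point. So $M$ is a reduced curve of degree five.

If $M$ were reducible, it would contain a pencil of planes or a ruling of a quadric
cone of rank four. The lines of $\PP^4$ meeting all these planes form a reducible
linear section of $G(2,5)$. In the first case they meet the axis or lie in the span
of the pencil. In the second they pass through the vertex or lie in a plane of the
other ruling. Then $\Theta_v$ would be a linear section of a variety of degree at
most four, which is absurd.

So $M$ is irreducible, and $\Theta\setminus\Theta_v$ consists of at most five
points or of one irreducible curve. No component has degree more than nine, so
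$\deg\Theta\le14$.

\medskip
From now on $\dim K_v,\dim K^E,\dim K_U\le5$. By Lemma \ref{dp}(3) and (4) and the
cases above, \emph{all components of positive dimension are rational normal curves
of degree $2$, $3$ or $4$}. A quartic lies in some $\Theta_U$. Indeed, in $G(2,5)$
it would have a residual line, and the planes $y\wedge Y$ with $y$ in a plane
$\PP(Y_3)$ meet $U=\bw^2Y_3$ in lines.

\subsection{A twisted cubic}
Along a twisted cubic $C\subset\Theta$, either the dual tautological bundle has a
trivial summand or it is $\oo(1)^3$. In the first case the planes have a common
point. In the second they lie in a hyperplane, as otherwise they would be disjoint.
So we may assume $C\subset\Theta_v$. The corresponding lines of $\PP^4$ are not
concurrent and do not lie in a $\PP^3$, since $\spn C\cap G$ contains no line. They
are therefore the rulings of a smooth cubic scroll. Let $U$ be spanned by $v$ and
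the directrix.

A plane of $\PP^4$ meeting all the rulings contains the directrix or a conic of the
scroll. The planes of $\Theta$ over those of the first kind lie in $\Theta_U$. This
set contains $C$ and has degree at most $4$ by Lemma \ref{dp}(3). The rest of
$\Theta_v$ has degree at most $2$. The planes of the conics form a Veronese surface
$v_2(\PP^2)$. In suitable coordinates they are
$\spn{ae_1+ce_3,\ be_1+ae_2+ce_4,\ be_2+ce_5}$.

By Lemma \ref{point}, the remaining planes of $\Theta$ form an open subset of the
singular locus of a quartic form. The form is considered on $\PP^2$ if
$\dim K_v=4$, and on the smooth part of a conic if $\dim K_v=5$. We get at most six
points, or one curve and at most two points, or two curves. So
$\deg\Theta\le4+2+8$, with at most nine isolated points.

\subsection{A rational quartic}
Let $C\subset\Theta_U$ be a quartic. Then $\dim K_U=5$ and $\Theta_U=C$ by Lemma
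\ref{dp}(3). Both projections of $C\subset\PP^2\times\PP^2$ are smooth conics,
because a hyperplane section of $\PP^1\times\PP^2$ contains lines. So in suitable
bases $B=\{aI+\Omega:\ \Omega\text{ skew}\}$. This space has no element of rank
one, and the cubic of Lemma \ref{plane} has an affine equation
\[a(a^2+\Omega_{12}^2+\Omega_{13}^2+\Omega_{23}^2)+(\text{terms of degree}\le2)=0.\]
For fixed $a$ this is a quadric surface, whose discriminant has degree six in $a$.
The singular points of the cubic over $a$ are cut out on the vertex of this quadric
by the derivative with respect to $a$, which is one quadratic equation. A simple
root of the discriminant contributes nothing. A double root gives at most two
points or a conic of $\Theta$. A root of higher multiplicity gives at most two
points, or curves of total degree at most four. So $\deg\Theta\le4+8$, with at most
six isolated points.

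\subsection{Only conics}
Let $C$ be a conic in $\Theta$. Its planes meet pairwise in one point only, so we
can write $V=\spn v\oplus(Y\otimes Z)\oplus\spn w$ with $\dim Y=\dim Z=2$ and
$C=\{\spn{v,y\otimes Z}\}$. Put $E=\spn{v,Y\otimes Z}$ and
$U_z=\spn{v,Y\otimes z}$. A curve of degree five is not made of conics, so
$\dim K_v,\dim K^E\le4$. By Lemma \ref{dp}(3), each of $\Theta_v$ and $\Theta^E$
adds at most $1$ to the degree of $C$, and each $\Theta_{U_z}\supset C$ adds at
most $2$.

Let $W$ be a plane which meets all planes of $C$, with $v\notin W\not\subset E$.
Then $W\cap E$ projects from $v$ onto some $Y\otimes z$. With bases $y_1,y_2$ and
$z,z'$ we have
\[W=\spn{y_1z+a_1v,\ y_2z+a_2v,\ w+b_1y_1z'+b_2y_2z'+cv}.\]
Its class in $\T_z=F_{U_z}/\spn C$ has coordinates
$(1,a_1,a_2,b_1,b_2,c,a_1b_1+a_2b_2)$ in a suitable basis. So these planes
correspond bijectively to an affine part of a quadric in $\PP(\T_z)$. This quadric
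is the derivative of $\T$. Indeed, the derivative is a non-zero form
$x\wedge\xi x$ with $\xi\in\mathfrak{sl}(Z)$, and such forms vanish on $G$.

The bundle with fibres $F_U$ on $G$ has determinant $\oo(-4)$, so $\deg\T=-8$. We
apply Lemma \ref{moving} to $A_0=A/\spn C$. The planes $W$ with class in $\K$ form
an open subset of $\PP(\K)$, so they give at most one conic. The other ones occur
for at most four values of $z$. Hence $\deg\Theta\le2+1+1+2+8$, with at most ten
isolated points. This proves Proposition \ref{propNo}.

\section{Families with a pencil}\label{lines}

\begin{prop}\label{propLine}
If $\Theta$ contains a line, then it has at most $12$ isolated points and
$\deg\Theta\le15$. If $\deg\Theta=15$, then $\Theta$ is the Petersen family.
\end{prop}

\subsection{The planes meeting the axis}\label{axis}
Let the line consist of the planes between $V_2$ and $V_4$. Put $Q=V/V_2$,
$N=\bw^2V_2\wedge V\cong Q$ and $L=A\cap N$, so that $\dim L\ge2$. Let $\Sigma$ be
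the set of planes meeting the axis $\PP(V_2)$. We write
\[\deg\Theta=\epsilon+D+R.\]
Here $\epsilon=1$ if $\PP(L)$ is a component of $\Theta$ and $\epsilon=0$
otherwise, $D$ is the total degree of the other components contained in $\Sigma$,
and $R$ is the total degree of the rest.

The image $A_0$ of $A\cap N^\perp$ in $N^\perp/N=V_2\otimes\bw^2Q$ is Lagrangian.
For $v$ on the axis we have
\[K_v/L=A_0\cap(v\otimes\bw^2Q)=v\otimes H_v\]
for a subspace $H_v\subset\bw^2Q$, of dimension $h_v$. If $v\neq w$, then $H_v$ and
$H_w$ are orthogonal for the wedge product. A plane of $\Theta$ meeting the axis
only in $v$ projects to a line $\beta\in\PP(H_v)$ of $\PP(Q)$.

We apply Lemma \ref{moving} to $\T_v=v\otimes\bw^2Q$. Here $n=6$ and the derivative
is $\beta\wedge\beta$. Write $\K=\bigoplus_{i=1}^r\oo(-1-k_i)$, so that
$\kappa=\sum(1+k_i)\le3$. We call the plane \emph{horizontal} if
$v\otimes\beta\in\K_v$. If some plane meeting the axis only in $v$ is not
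horizontal, we call $v$ \emph{special}. We have
\begin{equation}\label{mu}
\textstyle\sum\mu_v=6-2\kappa,\qquad h_v\le r+\mu_v,\qquad
\mu_v\ge2\ \text{ if $v$ is special}.
\end{equation}
In particular there are at most $3-\kappa$ special points.

\begin{lemm}\label{horizontal}
The components of $\Theta$ whose general plane is horizontal have total degree at
most $0,1,3,6$ for $\kappa=0,1,2,3$ respectively. For $\kappa=3$ the bound still
holds after adding $\epsilon$.
\end{lemm}
\begin{proof}
The vectors $\beta$ with $v\otimes\beta\in\K_v$ for some $v$ span a space of
dimension at most $\kappa$. It is isotropic, by the orthogonality above and
continuity. For $\kappa=1$ there is a single line $\beta_0$. The horizontal planes
then lie in a fixed $\PP^3$, and the planes of a $\PP^3$ form a linear space. For
$\kappa=2$ the lines $\beta$ pass through a point $U/V_2$ and lie in a plane
$E/V_2$. The planes in $E$ which meet $U$ at least in a line form a cone over
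$\PP^1\times\PP^2$, of degree three. For $\kappa=3$ one of these two conditions
holds, so the horizontal planes lie in $\Theta_U\supset\PP(L)$ or in $\Theta^E$.
\end{proof}

Let $\delta_v$ be the total degree of the components of $\Theta$, other than
$\PP(L)$, which lie in $\Theta_v$. Clearly $\epsilon+\delta_v\le5$. The expected
dimension of $\Theta_v$ is $\dim\PP(L)+h_v-3$, so $\epsilon=0$ if $h_v\ge4$. Lemma
\ref{dp}(3) gives $\delta_v\le h_v$, unless
\[(h_v,\delta_v)=(3,4)\ \text{ or }\ (4,5).\]
In these two cases we call $v$ \emph{full}. The scheme $\Theta_v$ is then reduced
of the expected dimension, and its components other than $\PP(L)$ are components of
$\Theta$.

\begin{lemm}\label{D}
We have $D\le9$, with equality only if $\kappa=1$ and there are two full points
with $h_v=3$. Suppose that at most one point $v$ has $h_v\ge3$, and that $D\ge7$.
Then there is such a point, and one of the following holds:
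\[D=7,\ h_v\ge4;\qquad D=7,\ (h_v,\delta_v)=(3,4);\qquad
D=8,\ (h_v,\delta_v)=(4,5).\]
\end{lemm}
\begin{proof}
Add the $\delta_v$ of the special points to the bound of Lemma \ref{horizontal},
and use \eqref{mu}. For $\kappa=0$, the sum exceeds $6$ only if there are two
special points with $h=(3,3)$ or $(4,2)$, and it is then at most $4+4$ or $5+2$.
For $\kappa=1$ we get at most $1+5$ with one special point. With two special points
both have $h\le3$, and we get at most $1+4+4$, or $1+4+2$ if one has $h\le2$. For
$\kappa=2$ we have $h_v\le4$ and $D\le3+\delta_v$. For $\kappa=3$ we have $D\le6$.
\end{proof}

Suppose now that $\Theta$ contains a $\PP^2$. Up to duality we can choose the axis
so that $\dim L\ge3$. A plane of $\Theta$ outside $\Sigma$ projects onto a
hyperplane of $Q$ containing $L$. If there is one, then $\dim L=3$ and all such
planes lie in one $\Theta^E\supset\PP(L)$. So $\epsilon+R\le5$ and
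$\deg\Theta\le14$. No plane of $\Theta\cap\Sigma$ is isolated, since it shares a
line with a member of $\PP(L)$. This settles the proposition in that case.

\subsection{The two sides}
From now on $\Theta$ contains no $\PP^2$. Then $L=A\cap N=A\cap\bw^3V_4$ has
dimension two, and $V_4/V_2$ is a line $\lambda=l_1\wedge l_2$ of $\PP(Q)$. We mark
with a prime the objects of \ref{axis} for the dual space. So $\Sigma'$ is the set
of planes meeting $\PP(V_4)$ at least in a line, and the points $v$ are replaced by
the hyperplanes $E\supset V_4$. We have $H'_E=K^E/L\subset\bw^2V_4$ and
$\lambda'=\bw^2V_2$. Every plane of $\Theta$ lies in $\Sigma\cup\Sigma'$, so
$R\le D'$.

The planes of $\Theta\setminus\Sigma'$ correspond bijectively to the pairs
$(v,\beta)$ with $\beta\in\PP(H_v)$ a line skew to $\lambda$. To see this, let
$e_1,e_2$ be a basis of $V_2$ and lift $v\otimes\beta$ linearly to
$a=v\wedge\beta+e_1\wedge e_2\wedge u\in A$. For a line $\beta$, this vector is
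decomposable exactly when $u\in\beta$, and $u$ can be changed by any element of
$\lambda$. By Cramer's rule the plane is
\begin{equation}\label{lift}
(\beta\wedge\lambda)\,a-e_1\wedge e_2\wedge
\bigl((\beta\wedge u\wedge l_2)\,l_1+(\beta\wedge l_1\wedge u)\,l_2\bigr).
\end{equation}
This expression has bidegree $(1,2)$ in $(v,\beta)$. It vanishes if
$\beta=\lambda$, and also if $\beta$ meets $\lambda$ and $a$ is decomposable modulo
$L$. We call such pairs \emph{base points}.

We can now count the isolated points. A plane of $\Sigma\cap\Sigma'$ shares a line
with a member of the pencil, so it is not isolated. The horizontal planes outside
$\Sigma'$ form an open subset of $\PP(\K)$, so they are not isolated either. Over
each of the at most three special points we have an open subset of a quadric, with
at most two isolated points. Together with the dual side this gives at most $6+6$.

The two sides are linked by the following lemma.

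\begin{lemm}\label{link}
For $v\in\PP(V_2)$ and $E\supset V_4$ we have $h_v+h'_E\le2\dim(K_v\cap K^E)$. If
$v$ is full with $h_v=3$ and $\dim(K_v\cap K^E)\ge3$, then $\Theta_v\cap\Theta^E$
contains a line $\ell_{v,E}\ne\PP(L)$ which is a component of $\Theta$. For given
$v$ this happens for finitely many $E$ only.
\end{lemm}
\begin{proof}
The space $(F_v+F^E)/(F_v\cap F^E)$ is symplectic of dimension eight. The images of
$K_v$ and $K^E$ in it are independent and span an isotropic subspace. This gives
the inequality. A $\PP^2$ through $\PP(L)$ in $\PP(K_v\cap K^E)$ meets the quadric
$G(2,E/v)$ in a conic. It is not a double line, because $\Theta_v$ is a reduced
curve. Different $E$ give different lines, since any two of the spaces $K^E$ meet
in $L$.
\end{proof}

\begin{lemm}
If at most one $v$ has $h_v\ge3$ and at most one $E$ has $h'_E\ge3$, then
$\deg\Theta\le14$.
\end{lemm}
\begin{proof}
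We apply Lemma \ref{D} to both sides. Suppose $D=8$. Then $\epsilon=0$ and we may
assume $D'\ge7$. So there are a full point $v$ with $h_v=4$ and a hyperplane $E$
with $h'_E\ge3$. Then $\dim(K_v\cap K^E)\ge4$, so the reduced surface $\Theta_v$
contains a quadric surface lying in $\Theta^E$. This quadric is counted both in $D$
and in $D'$, whence $\deg\Theta\le8+8-2$. The case $D'=8$ is dual.

There remains the case $\epsilon=1$, $D=D'=7$. Then there are a full $v$ and a full
$E$ with $h_v=h'_E=3$, and the line $\ell_{v,E}$ is counted twice.
\end{proof}

Up to duality we are left with two points $v\ne w$ such that $h_v,h_w\ge3$. Then
$h_v=h_w=3$, $H_w=H_v^\perp$ and $A_0=v\otimes H_v\oplus w\otimes H_w$.

\begin{lemm}\label{rest}
In this situation $\epsilon+R\le6$. Hence $\deg\Theta\le15$, with equality only if
$D=9$.
\end{lemm}
\begin{proof}
Let $R_E$ be the part of $R$ which comes from components in $\Theta^E$. If
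$h'_E=1$, then $R_E\le1$. Let $h'_E\ge2$. By Lemma \ref{link}, $K_v\cap K^E$ and
$K_w\cap K^E$ give two vectors of $H'_E$, which are independent as $K_v\cap K_w=L$.
They are base points on the dual side. Indeed, modulo $L$ an element of
$v\wedge\bw^2E$ is $v\wedge y\wedge z+c\,v\wedge\lambda$, where $y\in V_4$ and
$E=\spn{V_4,z}$. Its class in $\bw^2V_4$ is $v\wedge y$. If $y\in V_2$ this is a
multiple of $\lambda'$, and if $y\notin V_2$ the element is decomposable.

If $h'_E=2$, it follows that $H'_E\subset\lambda'^\perp$ and $R_E=0$. Suppose that
$h'_E=3$ and that $H'_E$ is not isotropic. Then the lines in $\PP(H'_E)$ form a
conic, and \eqref{lift} is given by quadrics through two of its points. So
$R_E\le2$. We now go through the values of $\kappa'$.
\begin{itemize}
\item $\kappa'=0$. If two hyperplanes have $h'_E\ge3$, then $\mu_E=h'_E=3$ for
both, the two conics are smooth, and $R\le4$. Otherwise $\epsilon+R\le5+1$.
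\item $\kappa'=1$. With at most one special hyperplane, $\epsilon+R\le1+5$. With
two, each has $\mu_E=2$. So $h'_E=2$, or $h'_E=3$ and the conic has rank two. Thus
$R\le1+2+2$.
\item $\kappa'=2$. If $r'=1$, we get $R\le3+2$ in the same way. If $r'=2$, then
$H'_E\subset\lambda'^\perp$ for general $E$. So the horizontal planes lie in
$\Sigma$, and $\epsilon+R\le5$.
\item $\kappa'=3$. This is Lemma \ref{horizontal}.\qedhere
\end{itemize}
\end{proof}

\subsection{Degree fifteen}
Assume $\deg\Theta=15$, so that $D=9$. Then $\kappa=1$, the points $v,w$ are full,
and the horizontal planes give a linear component
$Z_0\not\subset\Theta_v\cup\Theta_w$. The wedge product has rank two on $H_v$, with
kernel $\beta_0$. Put $e_1=v$ and $e_2=w$. Writing $ij$ for $e_i\wedge e_j$, we can
choose a basis of $Q$ such that
\[\beta_0=56,\qquad H_v=\spn{56,35,46},\qquad H_w=\spn{56,36,45}.\]

By Lemma \ref{link} only finitely many $E$ have $h'_E\ge2$, so $r'\le1$. For these
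$E$ the set $\Theta^E$ contains $\PP(L)$ and the two components $\ell_{v,E}$ and
$\ell_{w,E}$. Since it has components of dimension one, $h'_E\le3$. Moreover
$R_E\le2$, by B\'ezout if $\Theta^E$ is a curve and by Lemma \ref{dp}(3) if not.
For $\kappa'=0$ this gives $R\le4$. For $\kappa'\ge1$, the horizontal planes
outside $\Sigma$ form a curve $\Gamma$ of degree at most $2\kappa'-1$ by
\eqref{lift}, so
\[R\le(2\kappa'-1)+2(3-\kappa')=5.\]
Therefore $\epsilon=1$, $\kappa'\ge1$, $\deg\Gamma=2\kappa'-1$, and there are
$3-\kappa'$ special hyperplanes, each with $R_E=2$.

\begin{lemm}
We have $\kappa'=1$.
\end{lemm}
\begin{proof}
Suppose $\kappa'\ge2$. On $\PP(\K')\cong\PP^1$ the form $\beta'\wedge\lambda'$ has
degree $\kappa'-1$, so it has a zero. This is not a base point, because
$\deg\Gamma=2\kappa'-1$. It is therefore represented in $A$ by
$x\wedge y\wedge z+x'\wedge\lambda$, where $x,x'$ is a basis of $V_2$,
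$y\in V_4\setminus V_2$ and $z\notin V_4$. The class of this vector lies in
$v\otimes H_v\oplus w\otimes H_w$. So the pencil of lines $\spn{y\wedge z,\lambda}$
is spanned by a line in $H_v$ and a line in $H_w$. The lines in $H_v$ lie in
$\spn{56,35}$ or $\spn{56,46}$, and those in $H_w$ lie in $\spn{56,36}$ or
$\spn{56,45}$. Up to symmetry it follows that $\lambda$ passes through $e_5$ or
lies in $\spn{e_3,e_5,e_6}$.

In the first case let $W$ be a general plane of $\Gamma$ and $E=W+V_2$. The plane
$E/V_2$ passes through $e_5$, so it contains a line $\beta\in\spn{56,35}$. The lift
$v\wedge\beta+v\wedge w\wedge u\in K_v$ is orthogonal to $W$, which forces
$u\in E$. So $\dim(K_v\cap K^E)\ge3$ for infinitely many $E$, against Lemma
\ref{link}.

In the second case let $E=\spn{V_2,e_3,e_5,e_6}$. Both $H_v$ and $H_w$ meet
$\bw^2(E/V_2)$ in dimension two, and $u\in E$ is one linear condition. So
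$\ell_{v,E}$ and $\ell_{w,E}$ exist, and $E$ is special. But $\Theta^E$ also
contains the components $\PP(L)$ and $Z_0$. Hence $R_E\le1$, a contradiction.
\end{proof}

So there are two special hyperplanes, and for each of them $\delta'_E=4$. Thus
$D'=9$, and the above applies to the dual side as well. It shows that
$Z_0\not\subset\Sigma'$, that is, $\lambda$ is skew to $\beta_0$. We may then
assume $\lambda=34$.

Now $Z_0$ is a pencil whose axis is skew to $\PP(V_2)$. We lift $e_5,e_6$ to this
axis, so that $A$ contains $123,124,156,256$. The only lines in $H_v$ and $H_w$
which meet $\lambda$ are $35,46$ and $36,45$. The four lines $\ell_{v,E}$,
$\ell_{w,E}$ lie over these, one over each. So $A$ contains vectors
\[e_1\wedge(e_3+ae_2)\wedge e_5,\quad e_2\wedge(e_3+a'e_1)\wedge e_6,\quad
e_1\wedge(e_4+be_2)\wedge e_6,\quad e_2\wedge(e_4+b'e_1)\wedge e_5.\]
After changing the lifts of $e_3$ and $e_4$ these are $135,236,146,245$. Finally, a
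general plane of $\Gamma$ is $\spn{e_3+x,\ e_4+y,\ e_5+te_6+z}$, with
$x,y,z\in V_2$ and $t$ general. Orthogonality to the eight vectors found so far
gives $x=y=z=0$. Hence $A$ contains $345$ and $346$, and it is spanned by
\eqref{ten}. This proves Proposition \ref{propLine}.

\section{The proofs of the two theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Write $\F=\Theta_A$. If $\F$ is finite, it has at most $20$ members by
\cite{O1}. If it is infinite, Propositions \ref{propNo} and \ref{propLine} give the
bounds and the case of equality. Propositions \ref{petersen} and \ref{twelve} show
that both bounds are attained.\qed

\begin{cor}\label{all}
For every Lagrangian $A$ we have $\deg\Theta_A\le20$, and $\deg\Theta_A\le15$ if
$\Theta_A$ is infinite.
\end{cor}
\begin{proof}
The second claim was proved for all $A$. For the first, $\Theta_A$ is a linear
section of any complete family containing it.
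\end{proof}

By the Lefschetz principle, the results above hold over every algebraically closed
field of characteristic zero.

\subsection{Proof of Theorem \ref{fields}}
Let $S$ be a finite family which is complete over $k$. Choose a Lagrangian $A$
defined over $k$ which contains its span, and let $\Theta=\Theta_A$ over
$\overline k$. Then $S=\Theta(k)$.

\begin{lemm}\label{elliptic}
Let $Z$ be a component of $\Theta$ with $|S\cap Z|>\deg Z$, contained in a family
$X$ of degree $d$ from Morin's list. Then $\deg Z=d$ and $S\cap Z=C(k)$ for a
smooth elliptic curve $C$ over $k$, a transversal linear section of $X$. If
$d\le6$, then $\PP(A)\cap\spn X=\spn C$.
\end{lemm}
\begin{proof}
Put $P=S\cap Z$. By B\'ezout, $\spn P\cap X$ is infinite. No subset of $P$ is as in
Lemma \ref{dp}(2). Indeed, the rational normal curve would be the only curve of $G$
in the span of that subset, so it would be defined over $k$ and have infinitely
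many $k$-points. Hence $P$ contains $d$ independent points $p_i$, and any $d-1$ of
them span a space meeting $X$ in a finite scheme of length $d$.

So $C=\spn{p_1,\dots,p_d}\cap X$ is a curve of degree $d$ and arithmetic genus one,
and it is smooth at some $p_i$. The component through that point is defined over
$k$ and has finitely many $k$-points, so it is not rational. By Lemma \ref{dp}(4)
it has degree $d$. Thus $C$ is a smooth elliptic curve. It follows that
$\Theta\cap X$ is irreducible of degree $d$, so it equals $Z$.

Suppose that a linear space $\Lambda\subset\PP(A)\cap\spn X$, defined over $k$,
strictly contains $\spn C$. A general $k$-rational $\PP^{d-1}\subset\Lambda$
through $p_1,p_2$ cuts $X$ in a smooth elliptic curve which contains no other point
of $S$. On it $2p_1\sim2p_2$. This is a closed condition, so it holds on all smooth
curve sections through $p_1,p_2$. The plane $\spn{p_1,p_2,p_3}$ contains no other
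point of $X$, by Lemma \ref{dp}(1). So a general $k$-rational curve section through
it has exactly three $k$-points. We get a group of order three with an element of
order two, which is absurd.

Taking $\Lambda=\spn P$ we find $P=C(k)$. If $d\le6$, then $X$ is determined by
$C$: we recover $v$ as the common point of the planes of $C$, or $E$ as their span,
or $U$ as the span of their pairwise intersections. So $\PP(A)\cap\spn X$ is
defined over $k$, and we can take it for $\Lambda$.
\end{proof}

If no component is as in the lemma, then $|S|\le\deg\Theta\le20$. If there is
exactly one, then Corollary \ref{all} gives
\[|S|\le t(k)+15-5\le\max\{20,2t(k)\}.\]
Suppose that there are at least two. Since $\deg\Theta\le15$, one of them has
$d=5$ or $d=6$, and it is the curve $C$ itself.

Let $d=6$. Then $U\notin\Theta$ and $\dim K_U=6$. The space $B$ has no element of
rank one, because $C$ is not a linear section of $\PP^1\times\PP^2$. The cubic
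$\det m=0$ in $\PP(B)$ is smooth. Otherwise $\adj m$, for a singular point $m$,
would be a point of $C$ at which the hyperplane $m$ is tangent to
$\PP^2\times\PP^2$. So the cubic surface of Lemma \ref{plane} has isolated
singularities, and $\Theta\setminus C$ is finite. This contradicts the existence of
the second component.

So $d=5$, say $C=\Theta_v$. By Lemma \ref{point}, $M$ is a smooth curve of genus
one and $\Theta\setminus C$ is finite or isomorphic to $M$. Hence $\Theta$ has only
two components, and $|S|\le2t(k)$.

We show that the bound is sharp. The twenty planes of \cite{DGKKW} are defined over
$\QQ$ and span a Lagrangian, so they are complete over $k$. Next let $C$ be an
elliptic curve with $10<|C(k)|<\infty$. Embedded as a normal quintic, it is defined
by the Pfaffians of a skew matrix of linear forms over $k$ \cite{BE}. So
$C=\PP(K_v)\cap G(2,V_5)$ for a five-dimensional space $K_v$ over $k$. Take $q=0$
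in \eqref{graph}. Then $\Theta$ is the disjoint union of $C$ and $M$. The dual
quintic $M$ is isomorphic over $k$ to a component of the Picard scheme of $C$
\cite[\S2]{SZ}, hence to $C$. So $\Theta(k)$ has $2|C(k)|$ elements. They span
$\PP(A)$, because any six points of a quintic span its $\PP^4$. Thus $\Theta(k)$ is
complete over $k$.

Finally, $t(k)=0$ for $\mathbb R$ and $\QQ_p$ by the implicit function theorem, and
$t(k)<\infty$ for number fields by Merel's theorem \cite{Me}. Mazur's theorem
\cite{Ma} gives $t(\QQ)\le16$. The curve $y^2+xy=x^3-1070x+7812$, of conductor
$210$, has rank zero and sixteen rational points \cite{Cr}.\qed

\subsection{Final remarks}
\begin{rem}
For $K_v=0$, Lemma \ref{point} identifies $\Theta$ linearly with the singular locus
of an arbitrary quadric section of $G(3,5)$, that is, of a possibly degenerate
Gushel--Mukai fivefold. So this singular locus always has degree at most $20$. If
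it is infinite, it has degree at most $15$ and at most $12$ isolated points.
\end{rem}

\begin{rem}
We have not listed all the infinite complete families of degree less than $15$. We
also make no claim in positive characteristic, since both Morin's theorem and
O'Grady's bound were used in characteristic zero.
\end{rem}

\end{document}
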